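\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rems}[dfn]{Remarks}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\def\Z{{\mathcal Z}}
\def\EZ{{\mathcal{EZ}}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\H{{\mathbb H}}
\def\om{\omega}
\def\diam{{\rm diam}\,}
\def\ov{\overline}
\def\hX{\widehat X}

\subjclass[2020]{Primary 20F65, 57M07; Secondary 20F67, 54C56}
\title{Dissimilar $\Z$-boundaries of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two $\Z$-boundaries of a group have the same shape. M.~Bestvina asked
whether they are cell-like equivalent, that is, joined by a chain of cell-like
maps. We show that the answer is negative, even when the group acts on both
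boundaries.

To every slowly varying function $\om$ we associate an $\EZ$-boundary of the
group $\langle x,y,t\mid [[x,y],t]\rangle$. The main result states that it is
cell-like equivalent to the visual boundary if and only if $\om$ is bounded. Up
to equivariant cell-like equivalence this group has continuum many
$\EZ$-boundaries.

We also give a hyperbolic group with infinitely many $\Z$-boundaries, no two of
which are cell-like equivalent.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the comparison of different boundaries of one
group.

A {\it $\Z$-structure} on a group $G$, introduced by M.~Bestvina \cite{Be1}, is
a compactification of a contractible free cocompact $G$-space which behaves like
the visual compactification of a CAT(0) space (see Section 2). Its remainder is
a {\it $\Z$-boundary} of $G$. When the action extends to the remainder one speaks
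of an {\it $\EZ$-boundary} \cite{FL}.

The homeomorphism type of a boundary is not determined by the group. C.~Croke and
B.~Kleiner showed that this fails already for CAT(0) boundaries \cite{CK}. The
shape of a boundary is determined by the group \cite{Be1}. There is a classical
relation which, for finite-dimensional compacta, is finer than shape. A
continuous surjection is {\it cell-like} if its fibres have trivial shape, and
two compacta are {\it cell-like equivalent} if a finite chain of cell-like maps,
pointing in either direction, joins them. The following question is due to
Bestvina (see \cite{Be1} and the problem list \cite{Ka}).

\vskip3pt
$\mathsf{Q1}$: {\sl Are any two $\Z$-boundaries of a group cell-like equivalent?}
\vskip3pt

The results known to us point to a positive answer. C.~Guilbault and C.~Mooney
proved that the various CAT(0) boundaries of the Croke--Kleiner group, and more
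generally of a Croke--Kleiner admissible group, are cell-like equivalent, and even
equivariantly so \cite{GM1}, \cite{GM2}. One may expect a boundary to be more rigid
when the group acts on it, so there is a second form of the question.

\vskip3pt
$\mathsf{Q2}$: {\sl Are any two $\EZ$-boundaries of a group cell-like equivalent?
Can the equivalence be chosen equivariant?}
\vskip3pt

The shortest nontrivial chain has the form $Z_0\leftarrow W\to Z_1$. We call such a
$W$ a {\it pullback space}, after V.~Gerasimov and L.~Potyagailo \cite{GP}, who
studied the corresponding problem for relatively hyperbolic actions. They showed
that the existence of a pullback is decided at the parabolic subgroups. When it
exists they obtain it as the closure of a diagonal embedding. To make it fail they
twist one of the two structures by an infinite family of transvections.

We prove an analogue of their existence criterion for $\Z$-structures. Our compactifications agree away from a
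family of planes. On each plane they differ by a twist, which rotates the circle of
radius $r$ through an angle $\om(r)$. Here $\om:[0,\infty)\to\R$ is a $C^1$ function
whose derivative tends to zero; we call such functions {\it slow}. Let
$$G_0=\langle x,y,t\mid [[x,y],t]=1\rangle.$$
This group acts geometrically on a two-dimensional CAT(0) complex $X$. Our main
result is the following.

\medskip
\noindent{\bf Theorem I} (Theorems \ref{zstr} and \ref{crit}). {\it Every slow
function $\om$ defines an $\EZ$-boundary $Z_\om$ of $G_0$, and $Z_0$ is the visual
boundary $\partial X$. The following conditions are equivalent:
\begin{itemize}
\item[1)] $\om$ is bounded;
\item[2)] $Z_\om$ and $\partial X$ have an equivariant pullback space;
\item[3)] $Z_\om$ and $\partial X$ are cell-like equivalent.
\end{itemize}}
\medskip

Taking $\om(r)=\log(1+r)$ we obtain negative answers to $\mathsf{Q1}$ and
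$\mathsf{Q2}$. In condition 3) the maps need not be equivariant and the intermediate
compacta may have any dimension.

The failure of uniqueness is not limited to two classes, nor to groups containing
flats.

\medskip
\noindent{\bf Theorem II} (Proposition \ref{hyp}). {\it There is a torsion-free
hyperbolic group with infinitely many $\Z$-boundaries, no two of which are cell-like
equivalent.}

\medskip
\noindent{\bf Theorem III} (Proposition \ref{cont}). {\it The group $G_0$ has
continuum many $\EZ$-boundaries, no two of which are equivariantly cell-like
equivalent.}
\medskip

Two further ideas come from earlier work. The obstruction is that of S.~Ferry
\cite{Fe}, who separated the circle from a circle with a ray spiralling onto it by
lifting maps to the real line; related invariants were developed by P.~Mrozik
\cite{Mr}. The replacement of parabolic points by boundaries of their stabilizers is
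due to F.~Dahmani \cite{Da}. We redo this construction in the form of a fibre
product, since we need its topology explicitly and also use it without equivariance.
What is new, as far as we know, is that Ferry's spirals can be made to appear in the
boundary of a group.

Bestvina's question is also asked for pairs of CAT(0) boundaries \cite{Be2}. We do not
settle that form of it (see Remarks \ref{rem}).

The paper is organized as follows. Section 2 collects the facts we quote. In Section 3
we describe the complex $X$ and study the projections to its planes. In Section 4 we
construct the twisted compactifications and show that they are $\Z$-structures. The
proofs of Theorems I, II and III are completed in Section 5. The last section lists
some corollaries.

\section{Preliminaries}

\subsection{$\Z$-structures}
A {\it compactum} is a compact metrizable space, and a {\it continuum} is a connected
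compactum. A closed subset $Z$ of a compactum $Y$ is a {\it $\Z$-set} if there is a
homotopy $h_t:Y\to Y$ with $h_0={\rm id}$ and $h_t(Y)\cap Z=\emptyset$ for $t>0$.

\begin{dfn}\rm \cite{Be1} A {\it $\Z$-structure} on a group $G$ is a pair $(Y,Z)$ such that
\begin{itemize}
\item[1)] $Y$ is a compact finite-dimensional absolute retract;
\item[2)] $Z$ is a $\Z$-set in $Y$;
\item[3)] $G$ acts freely, properly and cocompactly on $Y\setminus Z$;
\item[4)] for every compact $K\subset Y\setminus Z$ and $\varepsilon>0$, all but finitely
many translates $gK$ have diameter less than $\varepsilon$ in $Y$.
\end{itemize}
It is an {\it $\EZ$-structure} if the action extends continuously to $Y$.
\end{dfn}

If $G$ acts freely and geometrically on a CAT(0) complex $X$, then the visual
compactification $\ov X=X\cup\partial X$ is an $\EZ$-structure \cite{Be1}. To
recognize $\Z$-sets we use the criterion of Bestvina and Mess.

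\begin{lem}\label{BM}{\rm \cite[Proposition 2.1]{BM}} Let $Y$ be a finite-dimensional
compactum and $Z\subset Y$ a closed nowhere dense set such that $Y\setminus Z$ is an
ANR. Suppose that every $z\in Z$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] For every $k\ge0$, every neighborhood $U$ of $z$ contains a neighborhood $V$
of $z$ such that all maps $S^k\to V\setminus Z$ are null-homotopic in $U\setminus Z$.
\end{itemize}
Then $Y$ is an ANR and $Z$ is a $\Z$-set in $Y$.
\end{lem}

Conversely, $(*)$ holds at every point of a $\Z$-set in an ANR.

Let $P$ be a proper metric space which is an open dense subset of a compactum $\ov P$.
We call $\ov P$ a {\it controlled} compactification if, whenever $x_n\in P$ converges
to $z\in\ov P\setminus P$ and $d(x_n,y_n)$ is bounded, $y_n$ also converges to $z$.
Visual compactifications are controlled. For a geometric action on $P$, condition 4)
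holds in every controlled compactification.

\subsection{Cell-like maps and maps to the circle}
For a compactum $Z$ the set $[Z,S^1]$ of homotopy classes is the \v Cech cohomology group
$\check H^1(Z;\mathbb Z)$, and it is countable. A map $Z\to S^1$ is null-homotopic if and
only if it has the form $e^{i\alpha}$ with $\alpha:Z\to\R$ continuous. The fibres of a
cell-like map are connected and have trivial reduced \v Cech cohomology. So the
Vietoris--Begle theorem \cite[6.9.15]{Sp} gives the following.

\begin{lem}\label{VB} If $f:Z'\to Z$ is a cell-like map of compacta, then
$\theta\mapsto\theta\circ f$ induces a bijection $[Z,S^1]\to[Z',S^1]$.
\end{lem}

We also need the boundary bumping theorem.

\begin{lem}\label{bump}{\rm \cite[Chapter V]{Na}} If $W$ is a nonempty proper open subset
of a continuum $K$, then the closure of every component of $W$ meets $K\setminus W$.
\end{lem}

\section{Geodesics in branched surfaces}

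Let $\Sigma$ be a compact hyperbolic surface of genus one with one geodesic boundary
component. Let $M$ be either a flat torus or a closed orientable hyperbolic surface. We
assume that $M$ contains a simple closed geodesic of the same length as $\partial\Sigma$,
and we glue $\partial\Sigma$ to it by an isometry. Let $G$ be the fundamental group of
the resulting complex and $X$ its universal cover. By \cite[II.11.6]{BH} the space $X$
is CAT(0).

If $M$ is a torus ({\it the flat case}), then $G=G_0$. If $M$ is hyperbolic, then $X$ is
CAT($-1$), the group $G$ is hyperbolic, and $\partial X$ is its Gromov boundary.

The components of the preimages in $X$ of $M$, $\Sigma$ and $\partial\Sigma$ are called
{\it planes}, {\it sheets} and {\it lines} respectively. All of them are convex. A plane
is isometric to $\R^2$ or to $\H^2$, and a sheet is isometric to a convex subset of $\H^2$
bounded by lines. Every line lies in exactly one plane and exactly one sheet. The graph
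whose vertices are the planes and the sheets, and whose edges are the lines, is the
Bass--Serre tree of $G=\pi_1M*_{\mathbb Z}\pi_1\Sigma$.

Let $P$ be a plane. Each line $\ell\subset P$ borders one component of $X\setminus P$. The
union $B_\ell$ of $\ell$ and this component is the {\it branch} at $\ell$. Distinct
branches of $P$ are disjoint. We denote by $\pi_P:X\to P$ the nearest point projection.
It maps $B_\ell$ to $\ell$, and it is constant on each segment $[x,\pi_Px]$.

\begin{lem}\label{contr} There is a constant $C$ such that for every plane $P$:
\begin{itemize}
\item[a)] $\diam\pi_P(P')\le C$ for every plane $P'\ne P$;
\item[b)] if $d(\pi_Px,\pi_Py)\ge C$, then $[x,y]$ passes within $C$ of $\pi_Px$.
\end{itemize}
\end{lem}

\begin{proof} Write $\pi=\pi_P$. Let $\ell\subset P$ be a line and $S$ the sheet
containing it. Distinct boundary lines of a sheet are at distance bounded below by a
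positive constant. Hence there is a constant $c$ such that $\diam\pi(\ell')\le c$ for every
boundary line $\ell'\ne\ell$ of $S$. Every point $x\in B_\ell\setminus S$ lies behind one
such $\ell'$, in the sense that $\ell'$ separates $x$ from $P$. The segment $[x,\pi x]$ then
crosses $\ell'$, so $\pi x\in\pi(\ell')$. This proves a) for any $C\ge c$.

By the geometry of $\H^2$ there is a constant $c'$ with the following property. If
$u,v\in S$ and either $v\in\ell$ or $d(\pi u,\pi v)\ge c'$, then $[u,v]$ passes within $c'$
of $\pi u$. Put $C=c'+2c$.

In b) we may assume that $x\in B_\ell$, since $\pi x=x$ for $x\in P$. The points $x$ and $y$
do not lie behind the same line $\ell'$. So $[x,y]\cap S$ is a nonempty segment $[u,v]$,
oriented from $x$ to $y$. We have $d(\pi u,\pi x)\le c$, and either $v\in\ell$ or
$d(\pi v,\pi y)\le c$. In both cases $[u,v]$ passes within $c'+c$ of $\pi x$.
\end{proof}

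\begin{lem}\label{lim} Let $P$ be a plane and $\xi\in\partial X$.
\begin{itemize}
\item[a)] If $\xi\notin\partial P$, then $\xi$ has a neighborhood $O$ in $\ov X$ such that
$O\cap X$ lies in one branch of $P$ and $\diam\pi_P(O\cap X)\le2C+2$.
\item[b)] If $\xi\in\partial P$ and $x_n\in X$ converges to $\xi$, then $\pi_Px_n$ converges
to $\xi$.
\end{itemize}
\end{lem}

\begin{proof} Fix $o\in P$ and let $\xi(t)$ be the ray from $o$ to $\xi$.

a) Along a geodesic issuing from $o$ the distance to $P$ is convex and starts at zero, so it
is non-decreasing. Along the ray $\xi(t)$ it is not identically zero, so it is unbounded.
Choose $t$ with $d(\xi(t),P)>C+1$. Let $O$ be the set of points $x$ with $d(o,x)>t$ for which
the point $u$ of $[o,x]$ at distance $t$ from $o$ satisfies $d(u,\xi(t))<1$. For
$x\in O\cap X$ the segment $[u,x]$ stays farther than $C$ from $P$. So $x$ lies in the same
branch as $\xi(t)$, and $d(\pi_Pu,\pi_Px)<C$ by Lemma \ref{contr}. Thus
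$d(\pi_Px,\pi_P\xi(t))<C+1$.

b) Suppose that $d(o,\pi_Px_n)\le R$ along a subsequence. Take $t>R+C+1$ and let $u_n$ be the
point of $[o,x_n]$ at distance $t$ from $o$. Then $\pi_Pu_n\to\xi(t)$. By Lemma \ref{contr},
for large $n$ the segment $[u_n,x_n]$ passes within $C$ of $\pi_Px_n$, hence within $R+C<t$
of $o$. This is impossible. So $\pi_Px_n$ leaves every compact set. By Lemma \ref{contr}
again, $[o,x_n]$ passes within $C$ of $\pi_Px_n$ for large $n$. Therefore the two sequences
have the same limit.
\end{proof}

The circles $\partial P$ are pairwise disjoint, by Lemmas \ref{contr}.a and \ref{lim}.b. Their
diameters in $\ov X$ tend to zero. Indeed, fix $o\in X$. Only finitely many planes meet a given
ball, and every geodesic from $o$ to a point of $P$ passes within $C$ of $\pi_Po$. Hence
collapsing each circle $\partial P$ to a point $p_P$ gives a compactum $\hX$
\cite[Section I.2]{Dav}. Let $q:\ov X\to\hX$ be the quotient map. We regard $X$ as an open
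dense subset of $\hX$. (The space $\hX\setminus X$ is the Bowditch boundary of $G$ relative to
$\pi_1M$ \cite{Tr}, but we do not use this.)

\begin{prop}\label{rho} There are a constant $D$ and, for every plane $P$, a continuous map
$\rho_P:\hX\setminus\{p_P\}\to P$ such that:
\begin{itemize}
\item[a)] $d(\rho_Px,\pi_Px)\le D$ for all $x\in X$;
\item[b)] $\rho_P(y)$ lies on a line whenever $y\notin X$;
\item[c)] $\rho_P(y)$ leaves every compact set as $y\to p_P$;
\item[d)] $d(\rho_{gP}(gy),g\rho_P(y))\le2D$ for all $g\in G$ and $y\ne p_P$.
\end{itemize}
\end{prop}

\begin{proof} Put $D=5C+4$. We claim that every $y\in\hX\setminus\{p_P\}$ has an open
neighborhood $U$ with $\diam\pi_P(U\cap X)\le D$, such that $U\subset X$ if $y\in X$, and
$U\cap X$ lies in one branch of $P$ if $y\notin X$.

This is clear for $y\in X$. If $y\notin X$, take the union of the neighborhoods given by
Lemma \ref{lim}.a for all points of $q^{-1}(y)$. When $y=p_{P'}$, each of them meets $P'$. So
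they determine the same branch, and by Lemma \ref{contr}.a their union has a projection of
diameter at most $C+2(2C+2)=D$. As $q$ is a closed map, this union contains the preimage of a
neighborhood of $y$. The claim is proved.

Let $\{\phi_U\}$ be a locally finite partition of unity on $\hX\setminus\{p_P\}$ subordinate to
these sets, and choose $x_U\in U\cap X$. Identify $P$ with $\R^2$ or with the Klein disc, so
that geodesics are straight. Put
$$\rho_P(y)=\sum_U\phi_U(y)\,\pi_P(x_U).$$
Since balls in $P$ are convex, a) holds. If $y\notin X$, then all the sets $U$ containing $y$
determine the same branch $B_\ell$, because $X$ is dense and the branches are disjoint. So
$\rho_P(y)\in\ell$, which is b). For $y\in X$, statement c) follows from a) and
Lemma \ref{lim}.b, and statement d) follows from a) and the equality $\pi_{gP}\,g=g\,\pi_P$.
Both extend to all $y$ by continuity.
\end{proof}

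In the flat case the next statement is an instance of a theorem of M.~Ben-Zvi \cite{BZ}, and
in the hyperbolic case it is also well known. We give a direct argument.

\begin{prop}\label{path} The visual boundary $\partial X$ is path connected.
\end{prop}

\begin{proof} Cut $X$ along all the lines and call the closed pieces {\it chambers}. A chamber
is a convex subset of $\R^2$ or $\H^2$ bounded by lines. Every line bounds three chambers, and
the incidence graph of chambers and lines is a tree. Consider a subtree which contains all the
lines of each of its chambers, and exactly two chambers at each of its lines. The union $A$ of
its chambers is called an {\it apartment}. It is connected and locally convex, hence convex.

Fix a point $o$ inside a chamber $\Delta$. A geodesic issuing from $o$ meets lines
transversally, and at each line it passes into one of the two other chambers at the same angle.
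So a ray from $o$ follows a path without backtracking in the tree, and it lies in an apartment
containing $\Delta$.

In such an apartment $A$ every direction at $o$ defines exactly one ray. Thus the map sending a
point of $\partial A$ to its initial direction is a continuous bijection of a compactum onto a
circle, and $\partial A$ is a circle. These circles cover $\partial X$, and all of them contain
the endpoints of the lines bounding $\Delta$.
\end{proof}

\section{Twisted compactifications}

\subsection{The statement of the result}
Orient $M$. In every plane $P$ choose positively oriented polar coordinates $(r,\varphi)$ whose
centre lies on no line. For a slow function $\om$ define a homeomorphism of $P$ onto the open
unit disc $\D\subset\mathbb C$ by
$$\tau_\om(r,\varphi)=\frac r{1+r}\,e^{i(\varphi+\om(r))}.\eqno(1)$$
Let $\ov P^{\,\om}$ be the compactification of $P$ obtained by identifying it with
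$\D\subset\ov\D$ through $\tau_\om$. It is controlled, because on a set of bounded diameter far
from the centre both $\varphi$ and $\om(r)$ are almost constant. For $\om=0$ it is the visual
compactification.

Now suppose that a controlled compactification $\ov P$ has been chosen for every plane $P$. We
form the fibre product over $\hX$ of the corresponding blow-ups of the points $p_P$:
$$Y=\Big\{(y,(z_P))\in\hX\times\prod_P\ov P\ :\
\begin{array}{ll} z_P=\rho_P(y)&\text{if }y\ne p_P,\\
z_P\in\ov P\setminus P&\text{if }y=p_P\end{array}\Big\}.\eqno(2)$$
Let $s:Y\to\hX$ be the first coordinate. Its fibre $C_P$ over $p_P$ is identified with
$\ov P\setminus P$ by the coordinate $z_P$. All its other fibres are single points. We identify
$X$ with $s^{-1}(X)$ and put $Z=Y\setminus X$.

\begin{thm}\label{zstr} Let $\ov P=\ov P^{\,\om_P}$, where $(\om_P)$ is any family of slow
functions indexed by the planes. Then $(Y,Z)$ is a $\Z$-structure on $G$. If all $\om_P$ vanish,
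it is the visual compactification. In the flat case, if all $\om_P$ are equal to the same
function $\om$, it is an $\EZ$-structure.
\end{thm}

In the last situation we write $(Y_\om,Z_\om)$ for $(Y,Z)$.

\subsection{Properties of the fibre product}
In the following lemma the $\ov P$ are arbitrary controlled compactifications.

\begin{lem}\label{fib} The space $Y$ has the following properties.
\begin{itemize}
\item[a)] It is a compactum, and $X$ is open in it.
\item[b)] A sequence $x_n\in X$ converges to $z\in C_P$ if and only if $\pi_Px_n\to z$ in $\ov P$.
\item[c)] If $z\in Z$ lies on no $C_P$, then $x_n\in X$ converges to $z$ if and only if it
converges in $\ov X$ to the unique point of $q^{-1}(s(z))$.
\item[d)] It is a controlled compactification of $X$.
\item[e)] If for all $g\in G$ and all $P$ the isometry $g:P\to gP$ extends to a homeomorphism
$\ov P\to\ov{gP}$, then the action of $G$ extends to $Y$.
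\end{itemize}
\end{lem}

\begin{proof} a) There are countably many planes. The set (2) is closed in the product by the
continuity of $\rho_P$ and Proposition \ref{rho}.c. The set $X$ is open in $\hX$, hence in $Y$.

b) The coordinate $z_P$ takes the value $z$ at only one point of the compactum $Y$. So
$x_n\to z$ in $Y$ if and only if $\rho_Px_n\to z$ in $\ov P$. Since $\ov P$ is controlled, we may
replace $\rho_P$ by $\pi_P$.

c) The maps $s$ and $q$ are continuous maps of compacta whose fibres over $s(z)$ are single
points. So both conditions mean that $x_n\to s(z)$ in $\hX$.

d) By b) and c) the set $X$ is dense in $Y$. The same statements show that $Y$ is controlled,
because $\ov X$ and all $\ov P$ are controlled and $\pi_P$ is $1$-Lipschitz.

e) The group acts on $\hX$, and $gp_P=p_{gP}$. This defines $g$ on $Y\setminus\bigcup C_P$. On
$C_P$ we define $g$ by the given extension. By b), c) and the equality $\pi_{gP}\,g=g\,\pi_P$,
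if $x_n\in X$ converges to $z\in Y$ then $gx_n$ converges to $gz$. As $X$ is dense and $Y$ is
metrizable, $g$ is continuous. The group law holds on $X$, hence on $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{zstr}}
The space $Y$ is the union of the countably many circles $C_P$ and their complement. The maps
$s$ and $q$ identify this complement homeomorphically with a subspace of $\ov X$. By the sum and
addition theorems of dimension theory, $Y$ is finite-dimensional.

Let us verify condition $(*)$ of Lemma \ref{BM} at a point $z\in Z$. It involves only the traces
on $X$ of the neighborhoods of $z$.

\medskip
\noindent\underline{Case 1.} The point $z$ lies on no $C_P$. By Lemma \ref{fib}.c these traces
are the same as for a point of $\partial X$ in $\ov X$, where $(*)$ holds.

\medskip
\noindent\underline{Case 2.} $z\in C_P$. Let $U_\varepsilon\subset P$ be the preimage under
$\tau_{\om_P}$ of the convex set $\{w\in\D:|w-z|<\varepsilon\}$. By Lemma \ref{fib}.b the sets
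$\pi_P^{-1}(U_\varepsilon)$ form a base of the filter of traces. The set
$\pi_P^{-1}(U_\varepsilon)$ retracts by deformation onto $U_\varepsilon$ along the segments
$[x,\pi_Px]$. So it is contractible, and $(*)$ holds.

\medskip
By Lemma \ref{BM} the space $Y$ is an ANR and $Z$ is a $\Z$-set. Then $Y$ is homotopy equivalent
to the contractible space $X$, so it is an absolute retract. Condition 4) follows from
Lemma \ref{fib}.d. Thus $(Y,Z)$ is a $\Z$-structure.

If all $\om_P$ vanish, then $C_P=\partial P$ and we have an obvious bijection $\ov X\to Y$. By
Lemma \ref{lim}.b and Lemma \ref{fib}.b,c it respects the limits of sequences from $X$. So it is
continuous, hence a homeomorphism.

Finally consider the flat case with $\om_P=\om$ for all $P$. Each $g:P\to gP$ is an
orientation-preserving Euclidean isometry. As $x\to\infty$ in $P$, the difference $r(gx)-r(x)$
stays bounded and $\varphi(gx)-\varphi(x)$ converges to a constant modulo $2\pi$. Since $\om$ is
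slow, $\om(r(gx))-\om(r(x))\to0$. So $g$ extends to a map $\ov P^{\,\om}\to\ov{gP}^{\,\om}$ which
is a rotation on the boundary circle, and Lemma \ref{fib}.e applies. \qed

\medskip
\noindent{\bf Remark.} If $gP=P$, then $g$ is a translation of $P$ and this rotation is trivial.
So in the flat case the stabilizer of $P$ fixes $C_P$ pointwise.

\section{Pullback spaces and cell-like equivalence}

We begin with an invariant of cell-like equivalence, which formalizes the argument of \cite{Fe}.

\begin{dfn}\rm Two points of a compactum $Z$ are {\it linked} if for every map $\theta:Z\to S^1$
there are a continuum $K$ and a map $k:K\to Z$ such that $k(K)$ contains both points and
$\theta\circ k$ is null-homotopic.
\end{dfn}

Taking wedges of continua one sees that this is an equivalence relation. We call its classes the
{\it linked classes} of $Z$. Two points joined by a path are linked.

\begin{lem}\label{inv} Let $f:Z'\to Z$ be a cell-like map of compacta. The linked classes of $Z'$
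are exactly the preimages of the linked classes of $Z$. Hence the number of linked classes and the
number of closed linked classes are invariants of cell-like equivalence.
\end{lem}

\begin{proof} Let $x,y\in Z'$. If they are linked, then applying the definition to the maps
$\theta\circ f$ shows that $f(x)$ and $f(y)$ are linked.

Conversely, suppose that $f(x)$ and $f(y)$ are linked, and let $\theta':Z'\to S^1$ be a map. By
Lemma \ref{VB} it is homotopic to $\theta\circ f$ for some $\theta:Z\to S^1$. Choose $k:K\to Z$
for $\theta$ and the points $f(x),f(y)$. Put
$$K'=\{(u,z)\in K\times Z':k(u)=f(z)\}.$$
The projection $K'\to K$ is a surjection of compacta with connected fibres, so $K'$ is a
continuum. The image of the projection $k':K'\to Z'$ contains $x$ and $y$. The map
$\theta'\circ k'$ is homotopic to $\theta\circ f\circ k'$, which factors through $\theta\circ k$.
So it is null-homotopic, and $x,y$ are linked.

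Since $f$ is a closed continuous surjection, a subset of $Z$ is closed if and only if its preimage
is closed.
\end{proof}

We return to the boundary $Z$ of Theorem \ref{zstr} and fix a plane $P$. For a line
$\ell\subset P$ put
$$\Omega_\ell=\{z\in Z\setminus C_P:\rho_P(s(z))\in\ell\}.$$
From now on we abbreviate $\rho_P(s(z))$ to $\rho(z)$. The lines of $P$ are disjoint and form a
locally finite family. So by Proposition \ref{rho}.b the sets $\Omega_\ell$ are open and partition
$Z\setminus C_P$. In particular $\ov\Omega_\ell\subset\Omega_\ell\cup C_P$. By the construction of
$\rho_P$, the set $\Omega_\ell$ consists of the points of $Z\setminus C_P$ which are limits of
points of $B_\ell$. It is nonempty.

Regard the coordinate $z_P$ as a map to $\ov\D$. It does not vanish on $Z$, because the centre of
$P$ lies on no line. So we have a continuous map
$$\theta_P=z_P/|z_P|:Z\to S^1.$$
On a line $\ell\subset P$ the angle $\varphi$ has a continuous branch $\varphi_\ell$ whose
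oscillation is at most $\pi$. Put $\psi_\ell=\varphi_\ell+\om_P(r):\ell\to\R$. By (1),
$$\theta_P(z)=e^{i\psi_\ell(\rho(z))}\qquad(z\in\Omega_\ell).\eqno(3)$$

\begin{prop}\label{spiral} If $\om_P$ is unbounded, then the circle $C_P$ is a linked class of $Z$.
\end{prop}

\begin{proof} The circle is path connected, so it lies in one class. Suppose that a point of $C_P$
is linked to a point of some $\Omega_\ell$. Then there are a continuum $K$, a map $k:K\to Z$ whose
image meets both $C_P$ and $\Omega_\ell$, and a continuous function $\alpha:K\to\R$ with
$\theta_P\circ k=e^{i\alpha}$.

The set $W=k^{-1}(\Omega_\ell)$ is a nonempty proper open subset of $K$. Let $A$ be one of its
components. By Lemma \ref{bump} the closure of $k(A)$ contains a point outside $\Omega_\ell$, and
this point lies on $C_P$. Hence the connected set $\rho(k(A))\subset\ell$ is unbounded, so it
contains a ray. On this ray $r$ takes all sufficiently large values. Therefore
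$\psi_\ell\circ\rho\circ k$ is unbounded on $A$.

By (3) the continuous function $\alpha-\psi_\ell\circ\rho\circ k$ takes values in $2\pi\mathbb Z$
on $A$, so it is constant there. Thus $\alpha$ is unbounded, which contradicts the compactness of
$K$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{crit} In the flat case the following conditions on a slow function $\om$ are
equivalent.
\begin{itemize}
\item[1.] The function $\om$ is bounded.
\item[2.] There are a compactum $W$ with an action of $G_0$ and equivariant cell-like maps
$\partial X\leftarrow W\to Z_\om$.
\item[3.] The compacta $\partial X$ and $Z_\om$ are cell-like equivalent.
\end{itemize}
\end{thm}

\begin{proof} The implication $2\Rightarrow3$ is trivial.

$3\Rightarrow1$. By Proposition \ref{path} the space $\partial X$ has one linked class. If $\om$ is
unbounded, then by Proposition \ref{spiral} every circle $C_P$ is a linked class of $Z_\om$, so
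there are infinitely many. By Lemma \ref{inv} the two spaces are not cell-like equivalent.

$1\Rightarrow2$. The set $J$ of the limit values of $\om$ at infinity is a compact interval,
possibly a point. For every plane $P$ let $\ov P^{\,*}$ be the closure of the image of the diagonal
embedding
$$P\to\ov\D\times\R,\qquad x\mapsto(\tau_0(x),\om(r(x))).$$
It is a controlled compactification with remainder $S^1\times J$. As in the proof of
Theorem \ref{zstr}, each $g:P\to gP$ extends to these compactifications; on the remainder it
rotates the first factor and fixes the second. Let $Y^*$ be the space (2) built from the
$\ov P^{\,*}$, and let $W=Y^*\setminus X$. By Lemma \ref{fib}.e the group acts on $W$.

The formulas $(w,u)\mapsto w$ and $(w,u)\mapsto we^{iu}$ define continuous surjections of
$\ov P^{\,*}$ onto $\ov P^{\,0}$ and $\ov P^{\,\om}$ which extend the identity of $P$. Applying them
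in every coordinate of (2) we obtain continuous surjections $\ov X=Y_0\leftarrow Y^*\to Y_\om$. They
are the identity on $X$, so they are equivariant and restrict to surjections
$\partial X\leftarrow W\to Z_\om$. Each fibre is a point or is homeomorphic to $J$. So both maps are
cell-like.
\end{proof}

If equivariance is dropped, the planes can be twisted one at a time. This also works when they are
hyperbolic.

\begin{prop}\label{hyp} Let $M$ be flat or hyperbolic. For every $n\ge1$ the group $G$ has a
$\Z$-boundary $Z^{(n)}$ with exactly $n$ closed linked classes and at least one linked class which
is not closed. No two of the spaces $\partial X,Z^{(1)},Z^{(2)},\dots$ are cell-like equivalent.
\end{prop}

\begin{proof} Choose planes $P_1,\dots,P_n$. Put $\om_P(r)=\log(1+r)$ for these planes and
$\om_P=0$ for the others. Let $Z^{(n)}$ be the $\Z$-boundary given by Theorem \ref{zstr}. By
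Proposition \ref{spiral} the circles $C_{P_1},\dots,C_{P_n}$ are closed linked classes. We show that
the class of any other point $z$ is not closed.

Over $\hX\setminus\{p_{P_1},\dots,p_{P_n}\}$ the coordinates $z_{P_i}$ in (2) are continuous
functions of $y$, so there the space (2) does not depend on the $\om_{P_i}$. This identifies
$Z^{(n)}\setminus\bigcup C_{P_i}$ with $\partial X\setminus\bigcup\partial P_i$, compatibly with the
maps to $\hX$. By Proposition \ref{path} there is a path $\gamma:[0,1]\to\partial X$ which starts at
$z$, ends on some $\partial P_j$, and does not meet $\bigcup\partial P_i$ earlier. In $Z^{(n)}$ all
the points $\gamma(t)$ with $t<1$ are linked to $z$. As $t\to1$ their images in $\hX$ converge to
$p_{P_j}$. So the class of $z$ accumulates on $C_{P_j}$, which is a different class.

The last statement follows from Lemma \ref{inv} and Proposition \ref{path}.
\end{proof}

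The action of the group detects more than the unboundedness of the twist: it detects its speed.

\begin{prop}\label{cont} In the flat case let $\om_\lambda(r)=\lambda\log(1+r)$ for $\lambda>0$.
Every class of equivariant cell-like equivalence contains $Z_{\om_\lambda}$ for at most countably
many $\lambda$. Hence these boundaries fall into continuum many classes.
\end{prop}

\begin{proof} Fix a plane $P$. Its lines are parallel. Let $a\in G_0$ be a nontrivial translation of
$P$ along them, and let $L$ be its translation length.

\medskip
\noindent{\bf Step 1.} {\it An invariant.} Let $Z$ be a continuum with an action of $G_0$. Suppose
that $\theta:Z\to S^1$ is homotopic to $\theta\circ a$. Then $\theta\circ a=\theta e^{i\beta}$, where
the continuous real function $\beta$ is unique up to an additive constant. Put
$$\beta_n=\sum_{j=0}^{n-1}\beta\circ a^j,\qquad N_\theta(n)=\max\beta_n-\min\beta_n.$$
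Replacing $\theta$ by $\theta e^{i\gamma}$ adds $\gamma\circ a^n-\gamma$ to $\beta_n$, so it changes
$N_\theta(n)$ by a bounded amount. Let $\Lambda(Z)$ be the set of the limits
$\lim_nN_\theta(n)/\log n$, taken over all such $\theta$ for which the limit exists. This set is
countable because $[Z,S^1]$ is.

Let $f:Z'\to Z$ be an equivariant cell-like map. Then $Z'$ is connected if and only if $Z$ is. By
Lemma \ref{VB} the map $f$ induces a bijection between the $a$-invariant classes of $[Z,S^1]$ and
those of $[Z',S^1]$. Since $f$ is onto, $N_{\theta\circ f}=N_\theta$. So $\Lambda(Z')=\Lambda(Z)$.

\medskip
\noindent{\bf Step 2.} {\it The computation.} Let $Z=Z_{\om_\lambda}$. It maps onto the connected
space $q(\partial X)$ with connected fibres, so it is a continuum. It remains to show that
$2\lambda\in\Lambda(Z)$.

The element $a$ preserves every $\Omega_\ell$ and fixes $C_P$ pointwise. Define $\beta=0$ on $C_P$
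and
$$\beta(z)=\psi_\ell(\rho(az))-\psi_\ell(\rho(z))\qquad(z\in\Omega_\ell).$$
By Proposition \ref{rho}.d the points $\rho(az)$ and $\rho(z)$ of $\ell$ are at distance at most
$L+2D$. They go to infinity as $z$ approaches $C_P$, and then $\beta(z)\to0$ uniformly in $\ell$. So
$\beta$ is continuous, and $\theta_P\circ a=\theta_Pe^{i\beta}$ by (3).

On $\Omega_\ell$ the sum telescopes:
$$\beta_n(z)=\psi_\ell(\rho(a^nz))-\psi_\ell(\rho(z)).$$
Since $d(\rho(a^nz),a^n\rho(z))\le2D$, we have $|\beta_n|\le\pi+\lambda\log(1+nL+2D)$ on $Z$. For a
fixed $z\in\Omega_\ell$ the same inequality gives $r(\rho(a^{\pm n}z))=nL+O(1)$. Therefore
$$\beta_n(z)=\lambda\log n+O(1),\qquad\beta_n(a^{-n}z)=-\lambda\log n+O(1).$$
Thus $N_{\theta_P}(n)=2\lambda\log n+O(1)$.
\end{proof}

\section{Corollaries}

We collect some consequences of the proofs above.

\begin{cor} Let $\om$ be an unbounded slow function.
\begin{itemize}
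\item[a)] The $\EZ$-boundaries $\partial X$ and $Z_\om$ of $G_0$ are shape equivalent. They are not
joined by any chain of continuous surjections of compacta whose fibres are connected and have
trivial first integral \v Cech cohomology.

\item[b)] There is no compact ANR which contains $X$ as the complement of a $\Z$-set and maps
continuously onto both $\ov X$ and $Y_\om$ by extensions of the identity of $X$.

\item[c)] There is a one-ended hyperbolic group with a $\Z$-boundary which is not cell-like
equivalent to any path connected compactum.
\end{itemize}
\end{cor}

\begin{proof} a) The first statement holds for all $\Z$-boundaries of a group \cite{Be1}. For the
second, note that Lemma \ref{VB} is valid for maps with such fibres. The proof of Lemma \ref{inv}
uses only that lemma and the connectedness of the fibres.

b) Suppose that $Y'$ is such a space, and let $f:Y'\to Y$ be one of the two maps. It sends
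$Y'\setminus X$ onto $Y\setminus X$. For every open $U\subset Y$ the inclusions of $U\cap X$ into $U$
and into $f^{-1}(U)$ are homotopy equivalences, by the $\Z$-set property. So $f:f^{-1}(U)\to U$ is a
homotopy equivalence. As $Y$ is locally contractible, every fibre of $f$ is contractible in each of
its neighborhoods in the ANR $Y'$, that is, it has trivial shape. Hence $Y'\setminus X$ is a pullback
space for $\partial X$ and $Z_\om$. This contradicts Theorem \ref{crit}.

c) Take $M$ hyperbolic. The group is one-ended by Proposition \ref{path}. The boundary $Z^{(1)}$ of
Proposition \ref{hyp} has more than one linked class, while a path connected compactum has one.
\end{proof}

\begin{rems}\label{rem}\rm Both of our groups have cohomological dimension two. So by the dimension
formula of \cite{Be1} all the boundaries constructed here are one-dimensional.

The space $X$ of the flat case has isolated flats. By a theorem of G.~C.~Hruska and B.~Kleiner
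\cite{HK}, all CAT(0) boundaries of $G_0$ are therefore equivariantly homeomorphic. Hence $Z_\om$ is
not a CAT(0) boundary of $G_0$ when $\om$ is unbounded, and our examples do not decide whether two
CAT(0) boundaries of one group are cell-like equivalent. They do show that a positive answer cannot
follow from the axioms of an $\EZ$-structure alone.

In the hyperbolic case our twisted compactifications are not shown to be equivariant, since the
proof of equivariance uses the fact that $\mathbb Z^2$ acts trivially on the boundary of a flat. We do
not know whether all $\EZ$-boundaries of a hyperbolic group are cell-like equivalent.
\end{rems}

\end{document}
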